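# Quantum-limited estimation of a time-dependent qubit Hamiltonian using a static offset

Claude

*Autonomous unpublished manuscript*

**The drive acting on a qubit can be reconstructed from populations recorded in one basis while a static detuning and the switch-off time are varied [1]. Two questions about this method have remained open: whether the data fix the drive, and how precise it is for a given number of shots. Here we answer both for smooth pulses of any area that are still on at the end of the observation window. The data determine the complex drive up to a constant phase, with Lipschitz stability. For pulses with $\beta$ square-integrable derivatives, we find the smallest worst-case mean squared error attainable with $N$ shots, including its leading constant. It falls as $N^{-\beta/(\beta+1)}$. The static-offset method attains this limit. No adaptive sequence of gates and measurements on the qubit improves on it, and an entangled ancilla could save at most half of the shots. Time-resolved process tomography is provably slower, with an error of at least order $N^{-2\beta/(2\beta+3)}$.**

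The fields that reach a qubit differ from those that were programmed, and the qubit is often the only probe of the difference. De Clercq *et al.* [1] recovered the Rabi frequency and Doppler shift seen by a transported ion by fitting populations measured at many detunings and switch-off times. They did not prove uniqueness, and they left the statistical efficiency as an open problem. Later methods use tomography of truncated pulses [2] or continuous weak measurement [3,4].

Several rigorous guarantees have since appeared. Stilck França *et al.* [5] learn local many-qubit generators whose coefficients have degree $m$ in time to accuracy $\varepsilon$ with $\tilde O(\mathrm{poly}(m)/\varepsilon^2)$ shots, and show that order $m$ shots are necessary. Dong, Kang and Niu [6] learn the phase profile of a pulse of known, tunable amplitude from tomography of its propagator. Optimized over the number of settings, their bound gives an error of order $N^{-2/5}$. Kura and Ueda [7] find optimal rates, up to constants, for a smooth spatial phase profile, where all generators commute. Related work treats stochastic waveforms [8], Walsh reconstruction [9] and the information available to a controlled sensor [10,11]. To our knowledge, no exact precision limit has been established for an unknown smooth pulse with non-commuting terms.

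In this Letter, we derive that limit and show that the measurements of Ref. [1] reach it. We set $\hbar=1$ and write $\lambda$ for the static offset, so that

$$
H(t)=\tfrac12\left[-\Omega(t)\sigma_x+(\delta(t)+\lambda)\sigma_z\right].
$$

In the frame of the atom, the unknown is the complex drive $q(t)=\frac12\Omega(t)\exp(-i\int_0^t\delta)$, and

$$
H(t)=-\mathrm{Re}\,q(t)\,\sigma_x-\mathrm{Im}\,q(t)\,\sigma_y+\tfrac{\lambda}{2}\sigma_z . \tag{1}
$$

A shot prepares $|0\rangle$, switches the drive off at a time $t\le T$, and finds $|1\rangle$ with probability $P_q(t,\lambda)$. A constant phase of $q$ has no effect on $P_q$. We therefore measure errors by

$$
d(q_1,q_2)=\min_\varphi\|q_1-e^{i\varphi}q_2\|,\qquad \|f\|^2=\int_0^T|f|^2dt .
$$

Fix an integer $\beta\ge2$. A *pulse* is a complex function on $[0,T]$ with $\beta$ square-integrable derivatives that starts smoothly, meaning $q(0)=\dots=q^{(\beta-1)}(0)=0$. Given $L,c>0$ and a nominal pulse $q_0$ with $|q_0(T)|\ge c$, define the sets of pulses

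$$
\begin{aligned}
\Theta&=\{q:\ \|(q-q_0)^{(\beta)}\|\le L,\ |q(T)|\ge c\},\\
\mathcal B&=\{q:\ \|q^{(\beta)}\|\le L+\|q_0^{(\beta)}\|,\ |q(T)|\ge c\}\supset\Theta .
\end{aligned}
$$

Neither the pulse area nor the distortion $L$ has to be small, and $q$ may vanish inside the window.

We use two groups of settings. The first is a frequency scan at the single switch-off time $T$, with offsets $\lambda_k=\pi k/T$. The second is a uniform grid $S_j$ of $(2^j+1)^2$ points covering any fixed rectangle $\mathcal R=[T_0,T]\times[-\Lambda,\Lambda]$, with $0\le T_0<T$ and $\Lambda>0$. For two pulses with populations $P_1$ and $P_2$, let

$$
D_m^2=\sum_{|k|\le m}\left(\sqrt{P_2(T,\lambda_k)}-\sqrt{P_1(T,\lambda_k)}\right)^2,\qquad \Delta_j=\max_{S_j}|P_2-P_1| .
$$

**Theorem 1.** *Two pulses in $\mathcal B$ with the same populations on $\mathcal R$ differ by a constant phase. Moreover, there are $j$ and $C$ such that, for all $q_1,q_2\in\mathcal B$ and all $m\ge1$,*

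$$
d(q_1,q_2)\le C\left(D_m+\Delta_j+m^{-\beta}\right). \tag{2}
$$

We compare the method with a much larger class of experiments. A *protocol* consists of $N$ shots, in each of which the pulse is played once. Within a shot one may prepare any state, add any known Hamiltonian to Eq. (1), and block or unblock the drive. One may also apply finitely many instantaneous operations with finitely many outcomes, such as gates, generalized measurements and resets. Every choice may depend on all earlier outcomes, but only classical information passes between shots. The protocol is *unassisted* if the qubit is its only quantum memory. It is *assisted* if a finite-dimensional ancilla is available within each shot. Its *risk* is $\sup_{q\in\Theta}\mathbb E\,d(\hat q,q)^2$, where $\hat q$ is its estimate. Define

$$
K=\left[\frac{\pi^2(\beta+1)^2L^2N}{\beta T}\right]^{\frac1{2\beta+2}},\qquad R_N=(\beta+1)L^2K^{-2\beta}. \tag{3}
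$$

**Theorem 2.** *As $N\to\infty$, the following hold.*

*(a) A non-adaptive scan of the offset and the switch-off time has risk at most $(1+o(1))R_N$. All but a vanishing fraction of its shots switch off at $T$.*

*(b) Every unassisted protocol has risk at least $(1-o(1))R_N$.*

*(c) Every assisted protocol has risk at least $(1-o(1))R_{2N}$.*

The efficiency of the method comes from the switch-off. At large offset, the amplitude of $|1\rangle$ is approximately $i\int_0^Te^{i\lambda(T-s)}q(s)\,ds$. The sharp edge at $T$ contributes $-q(T)/\lambda$, which dominates the integral and acts as the reference wave in holographic phase retrieval [12]. Thus $\sqrt P$ responds linearly to one quadrature of a Fourier component of the pulse. The whole pulse precedes the edge, so one quadrature sampled at spacing $\pi/T$ is a complete set of coordinates. Each shot yields Fisher information close to $4T$ about one coordinate. We show that no unassisted shot yields more than $4T$ about all coordinates together. Near resonance the response is strongly nonlinear, and the small grid $S_j$ controls that part.

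Large offsets, or comparably fast control, are necessary.

**Theorem 3.** *Suppose that each shot prepares any state, possibly entangled with an ancilla, and ends with any measurement. In between, it exposes the qubit to the pulse during one chosen interval, with a known control Hamiltonian of norm at most $B$ and no other operations. Then for large $N$ the risk is at least*

$$
c_1\min\left\{N^{-\frac{2\beta}{2\beta+3}},\ \left[N(1+BT)^2\right]^{-\frac{\beta}{\beta+2}}\right\}, \tag{4}
$$

*with $c_1>0$ independent of $N$ and $B$. This holds even if the shots are chosen adaptively.*

The case $B=0$ includes time-resolved process tomography and the access model of Ref. [5] applied to one qubit. These need at least of order $\varepsilon^{-2-3/\beta}$ shots to reach root-mean-square error $\varepsilon$, whereas the offset method needs order $\varepsilon^{-2-2/\beta}$. Equation (4) also shows that the optimal rate is unreachable if $B=o(K)$. Offsets up to $K$ suffice for that rate. Our root-mean-square exponent $\beta/(2\beta+2)$ exceeds the $2/5$ of Ref. [6] when $\beta>4$, although that work uses a different access model and a pointwise error.

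The quantities sought in Ref. [1] follow from $q$. The estimate $2|\hat q|$ gives $|\Omega|$ with mean squared error at most $4(1+o(1))R_N$. Wherever $|q|$ is bounded below, we recover the Doppler shift $\delta$ with mean squared error $O(N^{-(\beta-1)/(\beta+1)})$.

These results assume coherent dynamics, ideal preparation and readout, and an instantaneous switch-off. Readout errors would matter in practice, because $P$ is small at large offsets. The constant in Eq. (2) comes from a compactness argument, so we do not bound how large $N$ must be for Eq. (3) to be accurate. As in Ref. [1], the estimator involves a non-convex fit, and we make no claim about its running time. Protocols that keep coherence across repetitions of the pulse use a further resource and are outside our bounds.

## Supplementary material

### Derivation of the population difference

Constants $C$ depend only on $T,\beta,L,c,q_0,\mathcal R$ and any displayed subscripts. All estimates are uniform over the pulses concerned. The set $\mathcal B$ is invariant under constant phases, bounded in the Sobolev space $H^\beta$, and compact in the supremum norm.

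Write the state as $e^{-i\lambda t/2}(a|0\rangle+b|1\rangle)$. Equation (1) becomes

$$
\dot a=i\bar qb,\qquad \dot b=i\lambda b+iqa,\qquad a(0)=1,\quad b(0)=0, \tag{5}
$$

with $P_q=|b|^2$. The amplitudes are entire in $\lambda$ and continuous in $q$. This is the Zakharov–Shabat system. The Wronskian identity and triangular kernels used below are standard tools for it [13].

For two pulses $q_1,q_2$ and any $f\in L^2$, define

$$
W_f(t,\lambda)=i\int_0^te^{i\lambda(t-s)}\left(fa_1a_2-\bar fb_1b_2\right)ds,\qquad V=a_1b_2+b_1a_2 .
$$

Let $h=q_2-q_1$. By Eq. (5), $a_1b_2-b_1a_2$ solves $\dot W=i\lambda W+i(ha_1a_2-\bar hb_1b_2)$ with zero initial value, so it equals $W_h$. Since $|a_1b_2|^2-|b_1a_2|^2=P_2-P_1$, we have the exact identity

$$
P_2-P_1=\mathrm{Re}\,(W_h\bar V). \tag{6}
$$

We use the real inner product $\langle f,g\rangle=\mathrm{Re}\int_0^T\bar fg\,dt$ and the functions

$$
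e_k(t)=iT^{-1/2}e^{i\lambda_k(t-T)},\qquad k\in\mathbb Z .
$$

They are orthonormal. They are also complete, because $\sum_k\langle e_k,f\rangle e_k$ is the Fourier series of the $2T$-periodic extension $f^\sharp$ defined by $f^\sharp(2T-t)=-\overline{f(t)}$. Let $\Pi_m$ project onto the $e_k$ with $|k|\le m$. Setting $F_k[f]=\int_0^Te^{i\lambda_k(T-s)}f(s)\,ds$, we have

$$
\mathrm{Im}\,F_k[f]=\sqrt T\langle e_k,f\rangle,\qquad \sum_k|F_k[f]|^2=2T\|f\|^2 .
$$

For $q_1,q_2\in\mathcal B$, Sobolev interpolation gives $\|\dot h\|\le C\|h\|^{1-1/\beta}$. Since $h(0)=0$, we also have $|h(T)|^2\le2\|h\|\|\dot h\|$. Integration by parts gives $|F_k[h]|\le(|h(T)|+|F_k[\dot h]|)/|\lambda_k|$. Hence

$$
\|(1-\Pi_m)h\|^2\le C\left(m^{-1}\|h\|^{2-1/\beta}+m^{-2}\|h\|^{2-2/\beta}\right).
$$

By Young's inequality, for every $\eta>0$,

$$
\|(1-\Pi_m)h\|\le\eta\|h\|+C_\eta m^{-\beta}. \tag{7}
$$

### Large-offset expansion

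Integrating Eq. (5) by parts and using $q(0)=0$ gives

$$
b=i\int_0^te^{i\lambda(t-s)}qa\,ds=-\frac{qa}{\lambda}+\frac1\lambda\int_0^te^{i\lambda(t-s)}\partial_s(qa)\,ds .
$$

As $|a|,|b|\le1$, this shows that $b=O(1/\lambda)$. Therefore $\dot a=O(1/\lambda)$ and $\partial_s(qa)=\dot q+O(1/\lambda)$. The integral containing $\dot q$ is $O(1/\lambda)$ after another integration by parts, since $\ddot q$ is bounded in $L^2$. Uniformly in $t$, we obtain

$$
b=-\frac{q(t)}\lambda+O(\lambda^{-2}),\qquad a=1-\frac i\lambda\int_0^t|q|^2ds+O(\lambda^{-2}). \tag{8}
$$

Let $r_k$ denote any sequence with $\sum_k|r_k|^2\le C\|f\|^2$. Put $Q=q_1(T)+q_2(T)$ and $\alpha(s)=\int_0^s(|q_1|^2+|q_2|^2)$. At $(T,\lambda_k)$ with $k\ne0$, Eq. (8) gives

$$
W_f=iF_k[f]+\frac{F_k[\alpha f]}{\lambda_k}+O\!\left(\frac{\|f\|}{k^2}\right)=iF_k[f]+\frac{r_k}k,\qquad V=-\frac Q{\lambda_k}+O(k^{-2}).
$$

Consequently

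$$
\mathrm{Re}\,(W_f\bar V)=\frac{\mathrm{Im}(\bar QF_k[f])}{\lambda_k}+\frac{r_k}{k^2}. \tag{9}
$$

Now take $f=h$ and suppose that $q_1(T)>0$. Define

$$
u_k=T^{-1/2}\,\mathrm{sgn}(k)\left(\sqrt{P_2(T,\lambda_k)}-\sqrt{P_1(T,\lambda_k)}\right).
$$

For $|k|$ above a constant $k_*$, Eq. (8) gives

$$
\sqrt{P_1}+\sqrt{P_2}=\frac{|q_1(T)|+|q_2(T)|}{|\lambda_k|}\left(1+O(1/k)\right).
$$

Dividing Eqs. (6) and (9) by this expression yields

$$
u_k=T^{-1/2}\,\mathrm{Im}(\bar\kappa F_k[h])+\frac{r_k}{k},\qquad \kappa=\frac{Q}{|q_1(T)|+|q_2(T)|}.
$$

Here $|\kappa-1|\le|h(T)|/c\le C\|h\|^{1/2}$. Thus, for every $k_0\ge k_*$,

$$
\Big(\sum_{|k|>k_0}|u_k-\langle e_k,h\rangle|^2\Big)^{1/2}\le C\left(\frac{\|h\|}{k_0}+\|h\|^{3/2}\right). \tag{10}
$$

### Uniqueness

**Lemma 1.** *Let $q_1,q_2\in\mathcal B$ with $q_1(T),q_2(T)>0$. Suppose that $f\in L^2$ satisfies $\mathrm{Re}(W_f\bar V)=0$ on $\mathcal R$. Then $f$ is continuous and $f(T)$ is purely imaginary. If $f(T)=0$, then $f=0$.*

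*Proof.* By analyticity, the hypothesis holds for all real $\lambda$. Since $Q>0$, Eq. (9) gives $\sum_kk^2\langle e_k,f\rangle^2<\infty$. The expansion of $f$ therefore converges uniformly. Each $e_k(T)$ is imaginary, which proves the first claim.

Suppose that $f(T)=0$. At $t=T$ we then have $\dot W_f=i\lambda W_f$. Equation (5) gives

$$
\dot V=i\lambda V+iY,\qquad Y=(q_1+q_2)a_1a_2+(\bar q_1+\bar q_2)b_1b_2 .
$$

Differentiating the hypothesis from the left at $t=T$ gives $\mathrm{Re}(W_f\overline{iY})=0$. So $W_f(T,\lambda)$, viewed as a vector in the plane, is orthogonal to both $V$ and $iY$. As $\lambda\to\infty$, we have $\lambda V\to-Q$ and $iY\to iQ$, which are linearly independent over the reals. Hence $W_f(T,\lambda)=0$ for large $\lambda$, and by analyticity for all $\lambda$.

Equation (5) is solved by $a=1+\int_0^tG_a(t,u)e^{i\lambda u}du$ and $b=\int_0^tG_b(t,u)e^{i\lambda u}du$, where

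$$
\begin{aligned}
G_a(t,u)&=i\int_u^t\bar q(s)G_b(s,u)\,ds,\\
G_b(t,u)&=iq(t-u)+i\int_{t-u}^tq(s)G_a(s,u-t+s)\,ds .
\end{aligned}
$$

Picard iteration of these equations converges and bounds both kernels by $\|q\|_\infty e^{\|q\|_\infty t}$. At time $s$, the products $a_1a_2-1$ and $b_1b_2$ therefore have the form $\int_0^{2s}G(s,u)e^{i\lambda u}du$, with bounded kernels $G_1$ and $G_2$ respectively. It follows that $-ie^{-i\lambda T}W_f(T,\lambda)$ is the Fourier transform of a function which, for $0<x<T$, equals

$$
f(x)+\int_x^T\left[G_1(s,s-x)f(s)-G_2(s,s-x)\bar f(s)\right]ds .
$$

This function vanishes, so $|f(x)|\le C\int_x^T|f|$. Grönwall's inequality gives $f=0$. ∎

The lemma has two consequences.

1. **Uniqueness of the pulse.** Suppose $P_1=P_2$ on $\mathcal R$. Rotate each pulse so that $q_1(T),q_2(T)>0$. By Eq. (6), the lemma applies to $f=h$. Then $h(T)$ is both real and imaginary, so $h=0$. This is the first statement of Theorem 1.

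2. **Uniqueness to first order.** Let $q_1=q_2=q$ with $q(T)>0$. The function $iq$ satisfies the hypothesis, as one sees by applying Eq. (6) to the pair $(q,e^{i\varphi}q)$, dividing by $\varphi$ and letting $\varphi\to0$. Any other solution $f$ can be made to vanish at $T$ by subtracting a real multiple of $iq$. Hence every solution is a real multiple of $iq$.

### Stability

Call a pair *aligned* if $q_1(T)>0$ and $\|h\|=d(q_1,q_2)$. Every pair can be aligned by constant phases, and an aligned pair satisfies $\langle iq_1,h\rangle=0$. The next proof uses a compactness strategy familiar from other inverse problems [14].

**Lemma 2.** *For every $k_0$ and $\eta>0$, there are $j$ and $C_{k_0,\eta}$ such that all aligned pairs in $\mathcal B$ satisfy*

$$
\|\Pi_{k_0}h\|+\|h\|^{3/2}\le\eta\|h\|+C_{k_0,\eta}\,\Delta_j . \tag{11}
$$

The grids are nested, so the inequality persists for all larger $j$.

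*Proof.* Suppose not. Then for each $j$ there is an aligned pair, with difference $h_j\neq0$, for which the left side exceeds $\eta\|h_j\|+j\Delta_j$. The left side is at most $C\|h_j\|$, so $\Delta_j/\|h_j\|\to0$. Pass to a subsequence along which both pulses converge uniformly and $h_j/\|h_j\|$ converges weakly to some $f$.

The limiting pair is aligned. Its populations agree on every grid, and hence on $\mathcal R$. By uniqueness of the pulse, both limits equal the same $q$. Thus $\|h_j\|\to0$, and since $\Pi_{k_0}$ has finite rank, $\|\Pi_{k_0}f\|\ge\eta$.

Now divide Eq. (6) by $\|h_j\|$ and take the limit. This gives $\mathrm{Re}(W_f\bar V)=0$ for the pair $(q,q)$ on every grid, and hence on $\mathcal R$. So $f$ is a real multiple of $iq$. Alignment gives $\langle iq,f\rangle=0$, so $f=0$, a contradiction. ∎

To prove Eq. (2), align the pair and choose $k_0\geq k_*$ so that $C/k_0\le1/4$ in Eq. (10). For $m>k_0$, split $h$ into the bands $|k|\le k_0$, $k_0<|k|\le m$ and $|k|>m$. Equation (10) and Eq. (7) with $\eta=1/4$ give

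$$
\|h\|\le\|\Pi_{k_0}h\|+C\|h\|^{3/2}+T^{-1/2}D_m+\tfrac12\|h\|+Cm^{-\beta}.
$$

By Lemma 2, the first two terms total at most $\frac14\|h\|+C\Delta_j$. Rearranging gives Eq. (2). For $m\le k_0$, Eq. (2) follows by enlarging $C$. This completes the proof of Theorem 1.

### Estimation procedure

The smoothing step below uses Pinsker's filter [15], with the shots allocated in proportion to the filter weights.

Fix a small $\nu>0$. Choose a smooth even function $w$, supported in $[-2,2]$ and equal to $1$ near zero, such that

$$
(1-|x|^\beta)_+\le w(x)\le1,\qquad \int w\le(1+\nu)\frac{2\beta}{\beta+1}.
$$

Three more parameters, $k_0\geq k_*$, $\Gamma\ge2$ and $\tau\in(0,T)$, will be fixed in terms of $\nu$. Let $m$ be the largest $k$ with $\lambda_k\le\Gamma K$.

1. **Measure.** At $(T,\lambda_k)$, for $|k|\le m$, take
$$
n_k=\left\lceil\frac{\pi N}{TK}\,\rho(\lambda_k/K)\right\rceil,\qquad \rho(x)=(1-2\nu)\frac{w(x)}{\int w}+\frac{\nu}{\pi(1+x^2)}
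$$
shots. Take $\lfloor N/\log^2N\rfloor$ further shots at each point of the finest grid $S_j$ with at most $\log N$ points. The total is at most $(1-\nu+o(1))N$. Write $\hat P$ for the observed frequencies.

2. **Fit.** Choose $\tilde q\in\mathcal B$, with $\tilde q(T)>0$, to minimize
$$
J(p)=\sum_s n_s\left(\sqrt{\hat P(s)}-\sqrt{P_p(s)}\right)^2 .
$$
The sum covers the grid and the scan points with $|\lambda_k|\le K$, and $n_s$ is the number of shots at setting $s$. A minimizer exists by compactness.

3. **Correct.** Form $\check q=\tilde q+\sum_{k_0<|k|\le m}y_ke_k$, where
$$
y_k=T^{-1/2}\,\mathrm{sgn}(k)\left(\sqrt{\hat P(T,\lambda_k)}-\sqrt{P_{\tilde q}(T,\lambda_k)}\right).
$$

4. **Smooth.** Let $\mathcal Mf=\sum_kw(\lambda_k/K)\langle e_k,f\rangle e_k$. Output $\hat q=\mathcal M\check q$ on $I=[0,T-\tau]$, and $\hat q=\check q$ on the remaining interval $I^c$.

### Error estimation

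We now prove Theorem 2(a). Put $\epsilon=K^{-\beta}$, so that $K^2/N$ is a constant multiple of $\epsilon^2$. Let $q_*=e^{i\varphi}q$ be the true pulse aligned with $\tilde q$, and set $h=q_*-\tilde q$. The phase $\varphi$ depends on the data. The limit $N\to\infty$ is taken with $\nu,k_0,\Gamma,\tau$ fixed.

**Error of the fit.** A binomial frequency from $n$ shots satisfies

$$
\mathbb E\left(\sqrt{\hat P}-\sqrt P\right)^4\le 4/n^2 . \tag{12}
$$

If $nP\ge1$, this follows from $|\sqrt{\hat P}-\sqrt P|\le|\hat P-P|/\sqrt P$ and $\mathbb E(\hat P-P)^4\le4P^2/n^2$. If $nP<1$, it follows from $(\sqrt{\hat P}-\sqrt P)^4\le(\hat P-P)^2$.

The fit uses $O(K)$ settings, so $(\mathbb EJ(q)^2)^{1/2}\le CK$. Since $J(\tilde q)\le J(q)$, the triangle inequality gives

$$
\sum_sn_s\left(\sqrt{P_{\tilde q}(s)}-\sqrt{P_q(s)}\right)^2\le4J(q).
$$

On the grid this implies $(\mathbb E\Delta_j^4)^{1/2}=O(K\log^2N/N)=o(\epsilon^2)$. On the scan points with $|\lambda_k|\le K$, we have $n_k\ge\nu N/(2TK)$. The grid level $j$ tends to infinity, so Eq. (2) applies for large $N$, with cutoff $\lfloor TK/\pi\rfloor$. It gives

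$$
(\mathbb E\|h\|^4)^{1/4}\le C_\nu\epsilon, \tag{13}
$$

where $C_\nu$ does not depend on $k_0$, $\Gamma$ or $\tau$. The fit alone thus attains the optimal rate.

**Error of the correction.** Write $P_k=P_q(T,\lambda_k)$, and let $u_k$ refer to the pair $(\tilde q,q_*)$. Then $y_k=u_k+\xi_k+\xi_k'$, where

$$
\xi_k=\mathrm{sgn}(k)\frac{\hat P_k-P_k}{2\sqrt{TP_k}},\qquad |\xi_k'|=\frac{\left(\sqrt{\hat P_k}-\sqrt{P_k}\right)^2}{2\sqrt{TP_k}} .
$$

The $\xi_k$ are independent and centered, with variance at most $1/(4Tn_k)$. We have $\check q=q_*+Z+\mathcal E$, where

$$
\begin{aligned}
Z&=\sum_{k_0<|k|\le m}\xi_ke_k,\\
\mathcal E&=-\Pi_{k_0}h-(1-\Pi_m)h+\sum_{k_0<|k|\le m}\left(u_k-\langle e_k,h\rangle+\xi_k'\right)e_k .
\end{aligned}
$$

We bound the root-mean-square norm of each part of $\mathcal E$ using Eq. (13).

- The term $\Pi_{k_0}h$ is $o(\epsilon)$. This follows from Lemma 2, because $\eta$ is arbitrary and $\Delta_j$ is $o(\epsilon)$ in mean square.
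- The term $(1-\Pi_m)h$ is at most $(\eta C_\nu+C_\eta\Gamma^{-\beta})\epsilon$, by Eq. (7).
- The terms $u_k-\langle e_k,h\rangle$ contribute at most $(CC_\nu/k_0+o(1))\epsilon$, by Eq. (10).
- The terms $\xi_k'$ contribute $o(\epsilon)$. Indeed $P_k\ge1/(Ck^2)$ by Eq. (8), so Eq. (12) gives $\sum_k\mathbb E\xi_k'^2=O(K^5/N^2)=o(\epsilon^2)$.

Choose $k_0$ large, then $\eta$ small, then $\Gamma$ large. For all large $N$ this gives $(\mathbb E\|\mathcal E\|^2)^{1/2}\le\nu\epsilon$. After smoothing,

$$
\hat q-q_*=-1_I(1-\mathcal M)q_*+1_I\mathcal MZ+1_{I^c}Z+\mathcal E',\qquad \|\mathcal E'\|\le\sqrt2\|\mathcal E\| . \tag{14}
$$

**Bias.** Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on $[0,T-\tau/2]$ and vanishes near $T$. The operator $\mathcal M$ convolves $f^\sharp$ with a Schwartz kernel of width $1/K$. The contribution of $(1-\chi)q_*$ on $I$ is therefore smaller than any power of $1/K$.

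For the remaining part $\chi q_*$, integration by parts has no boundary terms and gives

$$
\lambda_k^\beta\langle e_k,\chi q_*\rangle=\langle i^\beta e_k,(\chi q_*)^{(\beta)}\rangle .
$$

The functions $i^\beta e_k$ are orthonormal. Also $1-w(x)\le|x|^\beta$, and $w=1$ on some interval $[-x_0,x_0]$. Hence

$$
\|(1-\mathcal M)\chi q_*\|^2\le\epsilon^2\sum_{|\lambda_k|>x_0K}\langle i^\beta e_k,(\chi q_*)^{(\beta)}\rangle^2 .
$$

By the Leibniz rule, $(\chi q_*)^{(\beta)}$ equals $e^{i\varphi}\chi(q-q_0)^{(\beta)}$, which has norm at most $L$, plus a remainder in a fixed compact subset of $L^2$. Coefficient tails vanish uniformly on compact sets. Thus, for every $\varphi$,

$$
\|1_I(1-\mathcal M)q_*\|\le(L+o(1))\epsilon .
$$

**Variance.** From the choice of $n_k$ and Eq. (3),

$$
\begin{aligned}
\mathbb E\|\mathcal MZ\|^2&\le\sum_k\frac{w(\lambda_k/K)^2}{4Tn_k}\le(1+o(1))\frac{TK^2(\int w)^2}{4\pi^2N(1-2\nu)}\\
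&\le(1+o(1))\frac{(1+\nu)^2}{1-2\nu}\,\beta L^2\epsilon^2 .
\end{aligned}
$$

Since $|e_k|^2=1/T$, we also have $\mathbb E\|1_{I^c}Z\|^2\le C_{\nu,\Gamma}\,\tau\epsilon^2$. We choose $\tau$ so that this is at most $\nu\epsilon^2$.

**Cross term.** The bias in Eq. (14) is $\cos\varphi\,X_1+\sin\varphi\,X_2$, where $X_1$ and $X_2$ are deterministic, supported in $I$, and of norm $O(\epsilon)$. Each $\langle X_l,\mathcal MZ\rangle$ has standard deviation $O(\epsilon\sqrt{K/N})=o(\epsilon^2)$. The cross term between bias and noise is therefore negligible, even though $\varphi$ is random.

Combining these bounds gives a risk of at most $(1+O(\nu)+o(1))(\beta+1)L^2\epsilon^2$. Letting $\nu\to0$ slowly enough with $N$ proves Theorem 2(a).

**Doppler shift.** On an interval where $|q|\ge c_2>0$, set

$$
\tilde\delta=-\frac{\mathrm{Im}(\bar{\tilde q}\,\dot{\tilde q})}{\max(|\tilde q|^2,c_2^2)} .
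$$

The same expression evaluated at $q_*$ equals $\delta$. It is Lipschitz in $(\tilde q,\dot{\tilde q})$ on the bounded range allowed by $\mathcal B$. The $L^2$ error is therefore at most $C_{c_2}(\|h\|+\|\dot h\|)\le C_{c_2}\|h\|^{1-1/\beta}$. Equation (13) gives the rate stated in the main text.

### Information per shot

The next bound combines a sum rule over signal modes, in the spirit of Ref. [10], with the qubit inequality of Gill and Massar [16].

**Lemma 3.** *Let $q=q_0+\sum_{l=1}^\ell\theta_lf_l$, with real $\theta_l$ and orthonormal $f_l$. The Fisher matrix $\mathcal I(\theta)$ of any protocol has trace at most $4TN$ if the protocol is unassisted, and at most $8TN$ if it is assisted.*

*Proof.* By the chain rule for Fisher information, it suffices to treat one shot conditioned on the earlier ones. Let $v$ be its record and $p_v$ the probability of that record. Write the first variation of $p_v$ under $q\to q+f$ as $\langle\nabla p_v,f\rangle$. Records with $p_v=0$ have zero first variation and can be omitted. Bessel's inequality gives

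$$
\mathrm{tr}\,\mathcal I\le\int_0^T\sum_v\frac{|\nabla p_v(t)|^2}{p_v}\,dt .
$$

Fix $t$ and split $v$ into the outcomes before and after $t$. Then $p_v=p_-\mathrm{tr}(E\varrho)$. Here $p_-$ is the probability of the earlier outcomes and $\varrho$ is the conditional state at time $t$. The operator $E$ runs over a POVM that describes the rest of the shot.

By Duhamel's formula, the real and imaginary parts of $\nabla p_v(t)$ are $p_-\mathrm{tr}(E\,i[\sigma_\alpha,\varrho])$ for $\alpha=x,y$. They are zero if the drive is blocked. It remains to bound the sum over $E$ for fixed earlier outcomes.

For an unassisted shot, write $\varrho=(1+\mathbf r\cdot\boldsymbol\sigma)/2$ and $E=e(1+\mathbf n\cdot\boldsymbol\sigma)$. Here $|\mathbf r|,|\mathbf n|\le1$, $\sum e=1$ and $\sum e\,\mathbf n=0$. Using $|\mathbf r\times\mathbf n|^2\le1-(\mathbf r\cdot\mathbf n)^2$, we find

$$
\sum_{E,\alpha}\frac{[\mathrm{tr}(E\,i[\sigma_\alpha,\varrho])]^2}{\mathrm{tr}(E\varrho)}\le\sum_E\frac{4e\,|\mathbf r\times\mathbf n|^2}{1+\mathbf r\cdot\mathbf n}\le\sum_E4e(1-\mathbf r\cdot\mathbf n)=4 .
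$$

In any dimension, the Cauchy–Schwarz inequality gives, for Hermitian $A$,

$$
\sum_E\frac{[\mathrm{tr}(E\,i[A,\varrho])]^2}{\mathrm{tr}(E\varrho)}\le4\sum_E\mathrm{tr}(EA\varrho A)\le4\|A\|_{\rm op}^2 . \tag{15}
$$

Applying this to $\sigma_x$ and $\sigma_y$ gives $8$ in the assisted case. Averaging over the earlier outcomes and integrating over $t$ proves the lemma. ∎

### Lower bounds

We use the van Trees inequality [17]. Suppose that the $\theta_l$ are independent, with compactly supported $C^1$ prior densities of finite Fisher information $\mathcal J_l$. Suppose also that the finitely many outcome probabilities are smooth in $\theta$. Then every estimator satisfies

$$
\mathbb E|\hat\theta-\theta|^2\ge\frac{\ell^2}{\mathbb E\,\mathrm{tr}\,\mathcal I(\theta)+\sum_l\mathcal J_l}, \tag{16}
$$

where the expectations include the prior.

**Removing the constant phase.** Let $q=q_0+g$, with $g=\sum_l\theta_lf_l$ and $\|g\|\le\gamma$. Let $\Pi$ project onto the real span of the $f_l$. In both applications below, $\gamma\to0$ and $\zeta=\|\Pi q_0\|+\|\Pi(iq_0)\|\to0$.

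Rotate the estimate $\hat q$ to be as close as possible to $q_0$. Write $d=d(\hat q,q)=\|\hat q-e^{i\varphi}q\|$. Then $\|\hat q-q_0\|\le d+\gamma$, so $|e^{i\varphi}-1|\,\|q\|\le2(d+\gamma)$. The estimates $\hat\theta_l=\langle f_l,\hat q-q_0\rangle$ consequently satisfy

$$
|\hat\theta-\theta|\le d+|e^{i\varphi}-1|(\zeta+\gamma)\le(1+o(1))d+o(\gamma). \tag{17}
$$

**Proof of Theorem 2(b,c).** The prior follows Pinsker's construction [15]. Let $\phi_k$ be the real orthonormal eigenfunctions of the quadratic form $\|f^{(\beta)}\|^2$ on functions whose derivatives of orders $0,\dots,\beta-1$ vanish at both endpoints. Write the eigenvalues as $\omega_k^{2\beta}$. This function space has codimension $\beta$ in the periodic Sobolev space, so the min–max principle gives $\omega_k=\pi k/T+O(1)$.

Fix a small $\eta>0$. Let the $f_l$ be all $\phi_k$ and $i\phi_k$ with $\eta K\le\omega_k\le K$, and write $\omega_l$ for the frequency of $f_l$. With $\ell_0=2TK/\pi$, we have

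$$
\ell=(1-\eta+o(1))\ell_0,\qquad \sum_l(\omega_l/K)^\beta\le(1+o(1))\frac{\ell_0}{\beta+1}.
$$

Moreover $\zeta\to0$, since the lowest mode used tends to infinity.

Take independent centered variables $z_l$ with unit variance, a common compactly supported $C^1$ density, and Fisher information at most $1+\eta$. A smoothly truncated and rescaled Gaussian has these properties. Set $\theta_l=s_lz_l$, where

$$
s_l^2=(1-\eta)\frac{(\beta+1)L^2}{\ell_0K^{2\beta}}\left(\frac K{\omega_l}\right)^\beta .
$$

Then $q(T)=q_0(T)$, and we may take $\gamma=C_\eta K^{-\beta}$. The quantity $\|g^{(\beta)}\|^2=\sum_l\omega_l^{2\beta}\theta_l^2$ has mean at most $(1-\eta+o(1))L^2$ and variance $O(1/K)$. Thus $q\in\Theta$ with probability $1-o(1)$.

Clip each $\hat\theta_l$ to the support of its prior. This cannot increase the error, and it bounds the loss by $4\gamma^2$ when $q\notin\Theta$. By Eq. (17), the left side of Eq. (16) is at most $(1+o(1))$ times the risk, plus $o(K^{-2\beta})$.

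For the right side, put $U=\ell_0^2K^{2\beta}/[(\beta+1)^2L^2]$. Then

$$
\sum_l\mathcal J_l\le(1+o(1))\frac{1+\eta}{1-\eta}\,U,\qquad 4TN=\beta U,
$$

where the last equality is Eq. (3). Lemma 3 and Eq. (16) now show that the risk is at least

$$
(1-O(\eta)-o(1))\frac{\ell_0^2}{(\beta+1)U}=(1-O(\eta)-o(1))R_N .
$$

Letting $\eta\to0$ proves (b). For (c), the information bound is $8TN=4T(2N)$, so the same argument applies with $N$ replaced by $2N$ in Eq. (3).

**Proof of Theorem 3.** Fix a real smooth $\psi$ supported in $(0,1)$, with $\int\psi=0$ and $\int\psi^2=1$. Take

$$
f_l(t)=\sqrt{\ell/T}\;\psi(\ell t/T-l+1),\qquad l=1,\dots,\ell .
$$

Let $\theta_l=c_3\ell^{-\beta-1/2}z_l$, with a fixed density for $z_l$ as above. For small enough $c_3$, every pulse in the support of the prior lies in $\Theta$. We have $\gamma=O(\ell^{-\beta})$ and $\sum_l\mathcal J_l\le C\ell^{2\beta+2}$. The zero mean of $\psi$ gives $\zeta=O(1/\ell)$.

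Consider a shot with exposure interval $[t_0,t_1]$. Let $\sigma_x(t)$ be the Heisenberg operator under the full Hamiltonian. Its derivative has norm at most $2(B+\|q\|_\infty)$. By Duhamel's formula and Eq. (15),

$$
\mathcal I_{ll}\le4\Big\|\int_{t_0}^{t_1}f_l(t)\sigma_x(t)\,dt\Big\|_{\rm op}^2 .
$$

At most two of the $f_l$ straddle an endpoint of the interval, and each of those contributes at most $C/\ell$. For any other $f_l$ inside the interval, the zero mean lets us subtract a constant operator from $\sigma_x(t)$. Its contribution is then at most $C(1+BT)^2/\ell^3$. Summing over modes and shots gives

$$
\mathrm{tr}\,\mathcal I\le CN\left[\ell^{-1}+(1+BT)^2\ell^{-2}\right].
$$

Choose

$$
\ell=\left\lceil\max\left\{N^{\frac1{2\beta+3}},\ \left[N(1+BT)^2\right]^{\frac1{2\beta+4}}\right\}\right\rceil .
$$

The denominator of Eq. (16) is then at most $C\ell^{2\beta+2}$. Together with Eq. (17), this shows that the risk is at least a constant times $\ell^{-2\beta}$, which is Eq. (4). ∎
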